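\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\Porig}{P^{\mathrm{orig}}}
\newcommand{\Ploc}{P^{\mathrm{loc}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{RHproblem}[lemma]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
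\numberwithin{equation}{section}

\title[A short proof of long-time asymptotics]
{A short proof of the long-time asymptotics for a quadratic Schr\"odinger equation with a $3\times 3$ Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Riemann--Hilbert representation and the long-time asymptotics found by Charlier and Lenells for an integrable quadratic derivative Schr\"odinger equation. The representation follows from vector identities for Jost solutions. The asymptotics, with error $O(t^{-1}\ln t)$, follow from a partition of unity and the Cauchy--Pompeiu formula.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the equation
\begin{align}\label{eq}
iq_t - \frac{1}{\sqrt{3}}q_{xx} + 2\sqrt{3}\,\bar{q}\bar{q}_x = 0, \qquad x \in \R, \ t \geq 0,
\end{align}
for a complex-valued function $q$. It appears among the integrable reductions of Mikhailov \cite{M1981}, and its $3\times 3$ Lax pair was studied in \cite{L3x3}. Charlier and Lenells \cite{CL21} expressed its solitonless Schwartz class solutions through a Riemann--Hilbert (RH) problem on three lines. They also determined the behavior of these solutions as $t\to\infty$, for $x/t$ in compact subsets of $\R\setminus\{0\}$, up to an error $O(t^{-1}\ln t)$.

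Their proof rests on two long papers about the ``good'' Boussinesq equation. The RH problem is derived as in \cite{CL22}, using Fredholm equations, expansions to all orders at $0$ and $\infty$, and approximation by compactly supported data. The asymptotics are taken from the Deift--Zhou analysis in \cite{CLW}. That analysis involves analytic approximations of the reflection coefficients, three transformations of the RH problem, and a small-norm RH problem.

Here we prove the whole theorem without these tools. The proof is built on three observations.
\begin{enumerate}[(1)]
\item The solution $m$ of the RH problem can be \emph{defined} by cross products of Jost vectors. The jump relations are then instances of the formula for a vector triple product. They hold for all $t$ at once, because the pairings of Jost vectors are constant.
\item The jump relation $P_+=P_-v$ is linear in $P$. Local solutions of it, which we do not require to be analytic, can therefore be added up with a partition of unity. This gives one explicit function $P$ that has \emph{exactly} the jumps of $m$. No contour is deformed and no new jump is created.
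\item Since $m$ already exists, no equation has to be solved in order to compare it with $P$. The ratio $mP^{-1}$ has no jumps, and the Cauchy--Pompeiu formula gives $q\approx-\frac1\pi\int_\C\big((\dbar P)P^{-1}\big)_{13}\,dA$ with an error that is quadratic in $\dbar P$ (Lemma \ref{comparelemma}).
\end{enumerate}
Apart from textbook analysis, the only results we quote are the asymptotic formula and the connection formula for parabolic cylinder functions.

Many of the ingredients are known. Wedge products of Jost solutions are classical in higher-order scattering theory \cite{K1980, DTT, BDT}, and the formula that we use as the definition of $m$ is derived in \cite{CL21, CL22} at the end of the Fredholm analysis. The triangular factorizations and the function $\delta$ come from the method of Deift and Zhou \cite{DZ}, and the parabolic cylinder model is due to Its \cite{I1981}. Nonanalytic extensions of jump matrices were introduced by McLaughlin and Miller \cite{MM}. Our way of extending the reflection coefficient, and of freezing it at the critical point, is adapted from Dieng, McLaughlin, and Miller \cite{DMM}.

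The closest later works are those of Wang and Zhu on the modified Boussinesq system, which is \eqref{eq} in real variables. They use the Deift--Zhou method in \cite{WZ22} and the $\dbar$-method in \cite{WZ25}. The second paper allows rougher data and reaches the Painlev\'e region, with an error $O(t^{-3/4})$ for fixed $x/t>0$. See also \cite{HT} for the Sawada--Kotera equation. In these $\dbar$-arguments a mixed problem is split into a pure RH problem and a pure $\dbar$-problem, and each is then analyzed separately. Observations (2) and (3) remove this splitting, together with the singular integral operators needed for the RH part.

Section \ref{mainsec} contains the statement of the theorem, including the correction of a sign in the formula for $x/t<0$. The Jost vectors are treated in Section \ref{directsec}, and the theorem is proved in Section \ref{proofsec}. The model function is constructed in Appendix \ref{modelapp}.

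\section{Main results}\label{mainsec}
Our notation is close to that of \cite{CL21}. Let $e_1,e_2,e_3$ be the standard basis of $\C^3$, with indices read modulo $3$, and let $E_{ij}=e_ie_j^T$. Put $\omega=e^{2\pi i/3}$, $l_j=\omega^jk$, and
\begin{gather*}
\cL=\diag(l_1,l_2,l_3),\qquad \Theta=x\cL+t\cL^2,\qquad \theta=\Theta_{22}-\Theta_{11}=-i\sqrt3\,k(x-kt),\\
\cA=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
\cB=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\cU=(1-\omega)q\cA+(1-\omega^2)\bar q\cA^{-1}.
\end{gather*}
The \emph{rotations} of a matrix function $F(k)$ are $F^{[j]}(k)=\cA^jF(\omega^jk)\cA^{-j}$, $j=0,1,2$. For a scalar function, $F^{[j]}(k)=F(\omega^jk)$. The contour $\Gamma=\R\cup\omega\R\cup\omega^2\R$ is oriented away from $0$. It bounds the sectors $D_n=\{(n-1)\frac\pi3<\arg k<n\frac\pi3\}$, $n=1,\dots,6$. We also need the closed sectors
$$\Sigma_j=\{k\in\C : \re l_j\leq\re l_i \text{ for all } i\}.$$
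Thus $\Sigma_1=\bar D_1\cup\bar D_2$ and $\Sigma_1\cap\Sigma_2=[0,\infty)$.

Let $q_0\in\mathcal S(\R)$, and let $\cU_0$ be $\cU$ with $q=q_0$. Consider the Volterra equations
\begin{align*}
X(x,k)&=I-\int_x^\infty e^{(x-x')\cL}(\cU_0X)(x',k)e^{-(x-x')\cL}dx',\\
X^A(x,k)&=I+\int_x^\infty e^{-(x-x')\cL}(\cU_0^TX^A)(x',k)e^{(x-x')\cL}dx'.
\end{align*}
They define the $j$th column of $X$ for $k\in\Sigma_j$ and the $j$th column of $X^A$ for $k\in-\Sigma_j$. Set
\begin{align}\label{sdef}
s=I-\int_\R e^{-x\cL}\,\cU_0X\,e^{x\cL}dx,\qquad s^A=I+\int_\R e^{x\cL}\,\cU_0^TX^Ae^{-x\cL}dx,
\end{align}
where $s_{ij}$ is defined on $\Sigma_i\cap\Sigma_j$ and $s^A_{ij}$ on $-(\Sigma_i\cap\Sigma_j)$.

\begin{assumption}[No solitons]\label{nosolitons}
The function $s_{11}$ has no zeros in $\bar D_1$, and $s_{11}^A$ has none in $\bar D_4$.
\end{assumption}

The reflection coefficients are
$$r_1=\frac{s_{12}}{s_{11}}\quad(k\geq0),\qquad r_2=\frac{s^A_{12}}{s^A_{11}},\quad \tilde r_2=\frac{s^A_{21}}{s^A_{11}}\quad(k\leq0).$$
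All that we need to know about them is in the following lemma, proved in Section \ref{rsubsec}.

\begin{lemma}\label{rlemma}
Under Assumption \ref{nosolitons}, $r_1\in C^1([0,\infty))$ and $r_2\in C^1((-\infty,0])$. For $j=1,2$, the functions $r_j$ and $r_j'$ decay faster than any power of $k$, and $\sup|r_j|<1$.
\end{lemma}

The jump matrix $v(x,t,k)$ equals
\begin{align}\label{vdef}
\begin{pmatrix}1&-r_1e^{-\theta}&0\\ \bar r_1e^{\theta}&1-|r_1|^2&0\\0&0&1\end{pmatrix}\text{ for }k>0,\qquad
\begin{pmatrix}1-|r_2|^2&-\bar r_2e^{-\theta}&0\\ r_2e^{\theta}&1&0\\0&0&1\end{pmatrix}\text{ for }k<0,
\end{align}
and is extended to $\Gamma\setminus\{0\}$ by $v=v^{[1]}$. This gives the six matrices listed in \cite{CL21}.

\begin{RHproblem}\label{RHm}
Find an analytic function $m(x,t,\cdot):\C\setminus\Gamma\to\C^{3\times3}$ such that
\begin{enumerate}[$(a)$]
\item on $\Gamma\setminus\{0\}$, $m$ has continuous boundary values $m_+$ from the left and $m_-$ from the right, and $m_+=m_-v$;
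\item $m=I+O(k^{-1})$ as $k\to\infty$, and $m=O(1)$ as $k\to0$.
\end{enumerate}
\end{RHproblem}

\begin{definition}\label{soldef}
A smooth solution $q$ of \eqref{eq} on $\R\times[0,T)$, $0<T\leq\infty$, is a \emph{Schwartz class solution} if, for all $n\geq0$ and $T'<T$, the function $(1+|x|)^n\sum_{p\leq n}|\partial_x^pq|$ is bounded on $\R\times[0,T']$.
\end{definition}

\begin{theorem}[Charlier--Lenells \cite{CL21}]\label{mainth}
Let $q$ be a Schwartz class solution of \eqref{eq} on $\R\times[0,T)$ whose initial value $q_0=q(\cdot,0)$ satisfies Assumption \ref{nosolitons}. Write $\zeta=x/t$ and $k_0=\zeta/2$.
\begin{enumerate}[$(i)$]
\item For every $(x,t)\in\R\times[0,T)$, RH problem \ref{RHm} has exactly one solution, and
\begin{align}\label{qlim}
q(x,t)=\lim_{k\to\infty}k\,m_{13}(x,t,k).
\end{align}
\item Let $T=\infty$. Uniformly for $\zeta$ in compact subsets of $(0,\infty)$,
$$q(x,t)=\frac{\sqrt\pi\,e^{-\frac{\pi\nu}2}}{3^{1/4}\sqrt t}\,\frac{e^{i\phi}}{r_1(k_0)\Gamma(i\nu)}+O(t^{-1}\ln t),\qquad t\to\infty,$$
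where $\Gamma(\cdot)$ is the Gamma function, $\nu=-\frac1{2\pi}\ln(1-|r_1(k_0)|^2)$, and
$$\phi=\frac{11\pi}{12}+\nu\ln(6\sqrt3tk_0^2)-\sqrt3k_0^2t+\frac1\pi\int_{k_0}^{+\infty}\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,d\ln(1-|r_1(s)|^2).$$
\item Let $T=\infty$. Uniformly for $\zeta$ in compact subsets of $(-\infty,0)$,
$$q(x,t)=-\frac{\sqrt\pi\,e^{-\frac{\pi\tilde\nu}2}}{3^{1/4}\sqrt t}\,\frac{e^{i\tilde\phi}}{\tilde r_2(k_0)\Gamma(i\tilde\nu)}+O(t^{-1}\ln t),\qquad t\to\infty,$$
where $\tilde\nu=-\frac1{2\pi}\ln(1-|r_2(k_0)|^2)$ and
$$\tilde\phi=\frac{11\pi}{12}+\tilde\nu\ln(6\sqrt3tk_0^2)-\sqrt3k_0^2t+\frac1\pi\int_{k_0}^{-\infty}\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,d\ln(1-|r_2(s)|^2).$$
\end{enumerate}
\end{theorem}
\begin{proof}
This is the content of Section \ref{proofsec}.
\end{proof}

\begin{remark}\label{modulusremark}
The leading terms have moduli $(\nu/(2\sqrt3t))^{1/2}$ and $(\tilde\nu/(2\sqrt3t))^{1/2}$. They are understood to be zero when the reflection coefficient vanishes at $k_0$.
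\end{remark}

\begin{remark}
The statement differs from the one in the arXiv version of \cite{CL21} in two places. First, the bounds of Definition \ref{soldef} are imposed there uniformly on all of $[0,T)$, so our hypothesis is weaker. Second, the integral in $\tilde\phi$ runs there from $-\infty$ to $k_0$. The substitution $s\to-s$ in Section \ref{proofiii} shows that it must run from $k_0$ to $-\infty$.

The statement as printed in \cite{CL21} nevertheless follows from ours. Indeed, bounds that are uniform on $[0,\infty)$ make $q(\zeta t,t)$ decay rapidly for $\zeta\neq0$. By Remark \ref{modulusremark}, the leading terms then vanish and the sign plays no role.
\end{remark}

\section{Direct scattering}\label{directsec}
From now on, $q$ is as in Theorem \ref{mainth}. The dot and cross products on $\C^3$ are bilinear.

\subsection{Lax pair}
The Lax pair of \cite{L3x3} and its adjoint are
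\begin{align}
y_x&=(\cL+\cU)y, & y_t&=(\cL^2+\cV)y,\label{lax}\\
y_x&=-(\cL+\cU)^Ty, & y_t&=-(\cL^2+\cV)^Ty,\label{laxA}
\end{align}
where
$$\cV=(\omega^2-\omega)\cL(q\cA-\bar q\cA^{-1})+\omega^2(q_x-3\bar q^2)\cA+\omega(\bar q_x-3q^2)\cA^{-1}.$$
Both are compatible, that is, $\cU_t-\cV_x+[\cL+\cU,\cL^2+\cV]=0$. Indeed, the relation $\cL\cA=\omega\cA\cL$ makes the positive powers of $k$ cancel, and the remaining terms are \eqref{eq} and its conjugate. The matrices $F=\cL,\,\cU$ have the symmetries
\begin{align}\label{symm}
F(k)=\cA F(\omega k)\cA^{-1}=\cB\overline{F(\bar k)}\cB.
\end{align}

\subsection{The Jost vectors}
We single out solutions $\Phi_j,\Psi_j$ of the $x$-part of \eqref{lax}, and $\Phi_j^A,\Psi_j^A$ of the $x$-part of \eqref{laxA}, by the conditions
\begin{align*}
k\in\Sigma_j:&\quad X_j:=e^{-\Theta_{jj}}\Phi_j\to e_j\ \ (x\to+\infty), & Y_j^A&:=e^{\Theta_{jj}}\Psi_j^A\to e_j\ \ (x\to-\infty),\\
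k\in-\Sigma_j:&\quad X_j^A:=e^{\Theta_{jj}}\Phi_j^A\to e_j\ \ (x\to+\infty), & Y_j&:=e^{-\Theta_{jj}}\Psi_j\to e_j\ \ (x\to-\infty).
\end{align*}

\begin{lemma}\label{jostlemma}
These solutions exist, are unique, and also satisfy the corresponding $t$-parts. Each $y\in\{X_j,Y_j,X_j^A,Y_j^A\}$ is $C^1$ in $k$ on its closed sector and analytic in the interior. For fixed $t$ and $p\geq0$, uniformly in $x$ and $k$,
\begin{gather}
\partial_x^py=O(1),\qquad \partial_k\partial_x^py=O(1+|x|),\label{jostbounds}\\
y-e_j=O(k^{-1}),\qquad \partial_xy=O(k^{-1}).\label{jostlargek}
\end{gather}
\end{lemma}
\begin{proof}
We treat $y=X_j$. The other cases differ only by passing to the adjoint pair or reversing $x$. The equation is $y_x=(\Lambda+\cU)y$ with $\Lambda=\cL-l_jI$, and $|e^{-\xi\Lambda}|\leq1$ for $\xi\geq0$. Hence a solution that tends to $e_j$ at $+\infty$ satisfies
$$y(x)=e_j-\int_0^\infty e^{-\xi\Lambda}(\cU y)(x+\xi)\,d\xi.$$
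For $t=0$ this is the equation for the $j$th column of $X$. A solution that tends to $0$ satisfies the homogeneous equation, so it vanishes by Gronwall's inequality. This gives uniqueness.

Iteration leads to the series
$$y=e_j+\sum_{n\geq1}(-1)^n\int_{0<\xi_1<\dots<\xi_n}e^{-\xi_1\Lambda}\cU(x+\xi_1)\,e^{-(\xi_2-\xi_1)\Lambda}\cU(x+\xi_2)\cdots\cU(x+\xi_n)e_j\,d\xi,$$
whose $n$th term is at most $\|\cU\|_{L^1}^n/n!$. Derivatives in $x$ and $t$ fall only on the factors $\cU$, and $\cU_t$ decays rapidly by \eqref{eq}. A derivative in $k$ costs a factor $\sqrt3\,\xi_n\leq\sqrt3(1+|x|)(1+|x+\xi_n|)$. So the series may be differentiated termwise. This proves existence, the regularity in $k$, and \eqref{jostbounds}. It also shows that $y_t\to0$ as $x\to+\infty$.

By compatibility, $y_t-(\cL^2-l_j^2I+\cV)y$ solves the same $x$-equation as $y$. It tends to $0$ at $+\infty$, so it vanishes. This is the $t$-part.

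For $i\neq j$ we have $(l_i-l_j)y_i=\partial_xy_i-(\cU y)_i$ and $|l_i-l_j|=\sqrt3|k|$. By \eqref{jostbounds}, $y_i$ and $\partial_xy_i$ are therefore $O(k^{-1})$. Since $\cU$ is off-diagonal, $\partial_xy_j=(\cU y)_j=O(|q|/|k|)$. Integration in $x$ completes the proof of \eqref{jostlargek}.
\end{proof}

\subsection{The scattering matrices}
The dot product of a solution of \eqref{lax} with a solution of \eqref{laxA} depends on neither $x$ nor $t$. Putting $t=0$, letting $x\to-\infty$, and comparing the Volterra equations with \eqref{sdef}, we find
\begin{align}\label{pairing}
\Psi_i^A\cdot\Phi_j=s_{ij},\qquad \Psi_i\cdot\Phi_j^A=s^A_{ij}\qquad\text{for all }(x,t).
\end{align}
In particular, $s_{jj}$ and $s^A_{jj}$ are continuous on their sectors, analytic in the interior, and equal to $1+O(k^{-1})$. By uniqueness, the matrices with columns $X_j$, $Y_j$, $X^A_j$, or $Y^A_j$ inherit the symmetries \eqref{symm}, column by column. So do $s$ and $s^A$, entry by entry. These symmetries permute the sectors $D_n$ transitively. Hence Assumption \ref{nosolitons} implies that
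\begin{align}\label{nonzero}
s_{jj}\neq0\text{ on }\Sigma_j,\qquad s^A_{jj}\neq0\text{ on }-\Sigma_j,\qquad j=1,2,3.
\end{align}
The symmetries also give $s_{21}=\overline{s_{12}}$ and $s_{22}=\overline{s_{11}}$ for $k\geq0$, and the same relations for $s^A$ when $k\leq0$.

Because $\cL+\cU$ is traceless, the cross product of two solutions of either $x$-equation solves the other one. Since $\Theta$ is traceless too, the uniqueness in Lemma \ref{jostlemma} yields
\begin{align}\label{cross}
\begin{aligned}
\Phi_1\times\Phi_2&=\Phi_3^A, &\quad \Psi_1^A\times\Psi_2^A&=\Psi_3 &\quad &(k\geq0),\\
\Phi_1^A\times\Phi_2^A&=\Phi_3, & \Psi_1\times\Psi_2&=\Psi_3^A & &(k\leq0).
\end{aligned}
\end{align}

\subsection{Proof of Lemma \ref{rlemma}}\label{rsubsec}
For $k\geq0$ and $t=0$,
$$s_{11}=1-\int_\R(\cU X_1)_1\,dx,\qquad s_{12}=-\int_\R e^{-i\sqrt3kx}(\cU X_2)_1\,dx.$$
By \eqref{jostbounds}, $\cU X_j$ and $\cU\partial_kX_j$ are Schwartz functions of $x$, uniformly in $k$. Thus $s_{11}$ and $s_{12}$ are $C^1$ with bounded derivatives, and integration by parts shows that $s_{12}$ and $s_{12}'$ decay rapidly. As $s_{11}$ is bounded away from zero, $r_1$ has the stated regularity and decay. By Lagrange's identity and \eqref{pairing}--\eqref{cross},
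$$|s_{11}|^2(1-|r_1|^2)=s_{11}s_{22}-s_{12}s_{21}=(\Psi_1^A\times\Psi_2^A)\cdot(\Phi_1\times\Phi_2)=s^A_{33}\neq0.$$
So the continuous function $|r_1|$ omits the value $1$ and tends to $0$, whence $\sup|r_1|<1$. The proof for $r_2$ is the same, with \eqref{lax} and \eqref{laxA} interchanged.\qed

\section{Proof of Theorem \ref{mainth}}\label{proofsec}

\subsection{Proof of $(i)$}
Fix $n$. Let $(a,b,c)$ be the permutation of $(1,2,3)$ such that $\re l_a<\re l_b<\re l_c$ in $D_n$, and let $\pm$ be its sign. For $k\in\bar D_n\subset\Sigma_a\cap(-\Sigma_c)$, define matrices $M$ and $M^A$ by their columns:
\begin{align}\label{Mdef}
\begin{aligned}
M_a&=\Phi_a, &\quad M_c&=\Psi_c/s^A_{cc}, &\quad M_b&=\pm M^A_c\times M^A_a,\\
M^A_a&=\Psi^A_a/s_{aa}, & M^A_c&=\Phi_c^A, & M^A_b&=\pm M_c\times M_a.
\end{aligned}
\end{align}
By \eqref{pairing}, $M_a\cdot M_a^A=M_c\cdot M_c^A=1$. For $k\in D_n$, the constants $\Phi_a\cdot\Phi_c^A$ and $\Psi_c\cdot\Psi_a^A$ tend to zero as $x\to+\infty$ and $x\to-\infty$, respectively. Hence $M_a\cdot M^A_c=M_c\cdot M_a^A=0$ on $\bar D_n$. Lagrange's identity now gives $M_b\cdot M_b^A=1$, and the other four pairings vanish by construction. Therefore
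$$M^A=(M^{-1})^T,\qquad \det M=M_b\cdot M_b^A=1.$$

Set $m=Me^{-\Theta}$. Its columns are $X_a$, $\pm X_c^A\times Y_a^A/s_{aa}$, and $Y_c/s^A_{cc}$. By Lemma \ref{jostlemma} and \eqref{nonzero}, $m$ is analytic in $D_n$ and continuous on $\bar D_n$, and both $m-I$ and $m_x$ are $O(k^{-1})$. The $(1,3)$ entry of the equation $m_x=[\cL,m]+\cU m$ therefore reads
$$(\omega-1)k\,m_{13}+(1-\omega)q=O(k^{-1}),$$
which proves \eqref{qlim}.

The construction gives $m=m^{[1]}$, so we need to check the jumps only on $\R$. We use the identity $(y_1\times y_2)\times y_3=(y_1\cdot y_3)y_2-(y_2\cdot y_3)y_1$ together with \eqref{pairing} and \eqref{cross}. For $k>0$, the permutation is $(1,2,3)$ on the $+$ side and $(2,1,3)$ on the $-$ side. The columns with index $b$ are
$$(M_+)_2=\frac{(\Phi_1\times\Phi_2)\times\Psi_1^A}{s_{11}}=\Phi_2-r_1\Phi_1,\qquad (M_-)_1=-\frac{(\Phi_1\times\Phi_2)\times\Psi_2^A}{s_{22}}=\Phi_1-\bar r_1\Phi_2.$$
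Also $(M_+)_1=\Phi_1$, $(M_-)_2=\Phi_2$, and the third columns agree. Thus
$$M_+=M_-(I+\bar r_1E_{21})(I-r_1E_{12}).$$
For $k<0$, the permutation is $(3,2,1)$ on the $+$ side and $(3,1,2)$ on the $-$ side, and
$$(M^A_+)_2=\frac{(\Phi^A_1\times\Phi^A_2)\times\Psi_1}{s^A_{11}}=\Phi^A_2-r_2\Phi^A_1,\qquad (M^A_-)_1=-\frac{(\Phi^A_1\times\Phi^A_2)\times\Psi_2}{s^A_{22}}=\Phi^A_1-\bar r_2\Phi^A_2.$$
As before, $M^A_+=M^A_-(I+\bar r_2E_{21})(I-r_2E_{12})$. Taking the inverse transpose, we get
$$M_+=M_-(I-\bar r_2E_{12})(I+r_2E_{21}).$$
In terms of $m$, these are the jumps \eqref{vdef}.

If $\tilde m$ is another solution, then $\tilde mm^{-1}$ has no jumps, is bounded near $0$, and tends to $I$. So $\tilde m=m$ by Liouville's theorem.\qed

\subsection{Proof of $(ii)$}
We write $\dbar=\partial/\partial\bar k$, use the operator norm for matrices, and let $dA$ denote area measure. For a function $W$ on $\C$, let $\|W\|_p$ be its $L^p(dA)$ norm, and put
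$$\|W\|_*=\sup_{k\in\C}\frac1\pi\int_\C\frac{|W(k')|}{|k-k'|}\,dA(k').$$

\begin{lemma}[Comparison]\label{comparelemma}
Fix $(x,t)$. Let $P:\C\setminus\Gamma\to\C^{3\times3}$ be $C^1$, with $P$ and $P^{-1}$ bounded, and let $W=(\dbar P)P^{-1}$. Suppose that
\begin{enumerate}[$(a)$]
\item except at finitely many points, $P$ has continuous boundary values on $\Gamma$ and $P_+=P_-v$;
\item $P$ is analytic and diagonal where $\dist(k,\Gamma)$ is large, and $P(k)\to I$ as $k\to i\infty$;
\item $W\in L^1\cap L^4$ and $\|W\|_*\leq\frac12$.
\end{enumerate}
Then
$$\Big|q(x,t)+\frac1\pi\int_\C W_{13}\,dA\Big|\leq\|W\|_*\|W\|_1.$$
\end{lemma}
\begin{proof}
The function $R=mP^{-1}$ is bounded, is continuous outside a finite set, and satisfies $\dbar R=-RW$ off $\Gamma$. We claim that it obeys the Cauchy--Pompeiu formula
\begin{align}\label{pompeiu}
R(k)+\frac1\pi\int_\C\frac{(RW)(k')}{k-k'}\,dA(k')=I.
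\end{align}
Since $RW\in L^1\cap L^4$, the second term is bounded and continuous, and its $\dbar$-derivative is $RW$. So the left side is analytic off $\Gamma$. By Morera's theorem and boundedness it is entire, hence constant. Letting $k\to i\infty$ shows that the constant is $I$.

By \eqref{pompeiu}, $\|R-I\|_\infty\leq\|W\|_*\|R\|_\infty$. Hence $\|R\|_\infty\leq2$ and $\|R-I\|_\infty\leq2\|W\|_*$. Now multiply the $(1,3)$ entry of \eqref{pompeiu} by $k$ and let $k\to i\infty$. By $(b)$, $kR_{13}=km_{13}/P_{33}\to q$, and $k/(k-k')$ stays bounded on the support of $W$. Dominated convergence gives $q=-\frac1\pi\int(RW)_{13}\,dA$, and the lemma follows.
\end{proof}

It remains to construct $P$. Let $\zeta$ range over a compact subset of $(0,\infty)$, and fix $\epsilon\in(0,\frac12)$ such that $k_0\geq12\epsilon$ on this set. All estimates below are uniform in $\zeta$, in $k$, and in large $t$. We write $u=\re k$, so that
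\begin{align}\label{retheta}
\theta=i\sqrt3\,t\big((k-k_0)^2-k_0^2\big),\qquad \re\theta=-2\sqrt3\,t\,(u-k_0)\im k.
\end{align}
The critical point of $\theta^{[j]}$ is $k_j=\omega^{-j}k_0$. Every error term will be bounded by the function
$$\mu=\sum_{j=0}^2\mu_0^{[j]},\qquad \mu_0(k)=\frac{e^{-|\re\theta|}+t^{-1}}{(1+|k|)^4}+\big|\ln|k-k_0|\big|\,e^{-t|k-k_0|^2}.$$

\begin{lemma}\label{mulemma}
We have $\|\mu\|_p=O(t^{-1/p}\ln t)$ for $p=1,4$, and $\|\mu\|_*=O(t^{-1/2}\ln t)$.
\end{lemma}
\begin{proof}
Integrating first in $\im k$, we get
$$\int_\C\frac{e^{-|\re\theta|}}{(1+|k|)^4}\,dA\leq C\int_\R\min\Big(1,\frac1{t|u-k_0|}\Big)\frac{du}{(1+|u|)^2}=O(t^{-1}\ln t).$$
The integrand on the left is at most $1$, so its $L^4$ bound follows too. The term with $t^{-1}$ is harmless, and the logarithmic term is estimated by the substitution $k=k_0+t^{-1/2}k'$. Finally, splitting the integral at $|k-k'|=t^{-1/2}$ and using H\"older's inequality gives $\|\mu\|_*\leq C(t^{1/2}\|\mu\|_1+t^{-1/4}\|\mu\|_4)$.
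\end{proof}

We now solve the jump relation in three regions and add up the results. Fix a smooth even function $\eta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\subsubsection{Along the lines}
Orient $\R$ from left to right, and the other two lines by rotation. This replaces $v$ by $v^{-1}$ on three of the rays. Put $r=r_1$ on $(0,\infty)$ and $r=-\bar r_2$ on $(-\infty,0)$, and let $g=\ln(1-|r|^2)$ and $\hat r=re^{-g}$. On all of $\R\setminus\{0\}$ the jump is then
\begin{align}
v&=(I+\bar re^\theta E_{21})(I-re^{-\theta}E_{12})\label{fact1}\\
&=(I-\hat re^{-\theta}E_{12})\diag(e^{-g},e^g,1)(I+\bar{\hat r}e^\theta E_{21}).\label{fact2}
\end{align}
Define
$$\delta(k)=\exp\Big(\frac1{2\pi i}\int_{k_0}^\infty\frac{g(s)\,ds}{s-k}\Big),\qquad \Delta(k)=\diag\Big(\frac{\delta(\omega^2k)},{\delta(k)},\frac{\delta(k)}{\delta(\omega k)},\frac{\delta(\omega k)}{\delta(\omega^2k)}\Big)\Big|_{\text{see \eqref{Deltadef}}}$$
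or, entry by entry,
\begin{align}\label{Deltadef}
\Delta_{11}=\frac{\delta(\omega^2k)}{\delta(k)},\qquad \Delta_{22}=\frac{\delta(k)}{\delta(\omega k)},\qquad \Delta_{33}=\frac{\delta(\omega k)}{\delta(\omega^2k)}.
\end{align}
Since $\ln|\delta|$ is a Poisson integral, $\big|\ln|\delta|\big|\leq\frac12\sup|g|$. So $\Delta^{\pm1}$ are bounded. Moreover, $\Delta=\Delta^{[1]}$ is analytic off the three rays $\omega^j[k_0,\infty)$ and tends to $I$ as $k\to i\infty$. By the Plemelj formula, it has continuous boundary values on $(k_0,\infty)$, where $\Delta_+=\Delta_-\diag(e^{-g},e^g,1)$.

We extend the triangular factors off the real line by setting
\begin{align}\label{wdef}
w(k)=\eta\Big(\frac{\im k}\epsilon\Big)\eta\Big(\frac{\im k}{u-k_0}\Big)\times
\begin{cases}
-r(u)e^{-\theta(k)}E_{12}, & u<k_0,\ \im k>0,\\
-\overline{r(u)}e^{\theta(k)}E_{21}, & u<k_0,\ \im k<0,\\
\overline{\hat r(u)}e^{\theta(k)}E_{21}, & u>k_0,\ \im k>0,\\
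\hat r(u)e^{-\theta(k)}E_{12}, & u>k_0,\ \im k<0,
\end{cases}
\end{align}
and $w=0$ for $u=k_0$. By \eqref{retheta}, each of these exponentials has modulus $e^{-|\re\theta|}$. Let
$$\Pout=\Delta\,(I+w+w^{[1]}+w^{[2]}),\qquad |k|>4\epsilon.$$
In this region the three strips $|\im(\omega^jk)|\leq2\epsilon$ are disjoint, and the discontinuity of $r$ at $0$ is not seen. Hence $\Pout$ is $C^1$ off $\Gamma$, is bounded, and has determinant $1$. It has the jump $v$, by \eqref{fact1} to the left of $k_0$, by \eqref{fact2} to the right of $k_0$, and by symmetry on the other two lines. The operator $\dbar$ acts only on the cutoffs and on the functions of $u$. Consequently, Lemma \ref{rlemma} gives
\begin{align}\label{outest}
\dbar\Pout=O(\mu)\qquad\text{if } |k-k_j|\geq\epsilon/2\text{ for }j=0,1,2.
\end{align}

\subsubsection{Near the origin}
Let $\cN_n$ be the group of unipotent triangular matrices $I+\sum c_{ij}E_{ij}$, where the sum is over the pairs with $\re l_i<\re l_j$ in $D_n$. We first solve the jump relation for $v^0(k)=v(0,0,k)$ by a function $\tau$ that takes values in $\cN_n$ on $D_n$.

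At $k=0$ such a solution is supplied by $m$. There $\Phi_1,\Phi_2,\Phi_3$ are all defined and form a basis, so every solution of the $x$-equation has a limit at $+\infty$. Let $C_n=\lim_{x\to+\infty}M(x,0,0)$, with $M$ given by \eqref{Mdef} on $\bar D_n$. Then $C_ne_a=e_a$, $(C_n^{-1})^Te_c=e_c$, and $\det C_n=1$. This means that $C_n\in\cN_n$. The matrices $C_\pm$ on the two sides of a ray of $\Gamma$ satisfy $C_+=C_-v^0(0)$, where the value at $0$ is the limit along that ray.

Note that $\re(l_2-l_1)=\sqrt3\im k$. So \eqref{fact1} and its rotations give, on each ray, a factorization $v^0=B_-^{-1}B_+$ in which $B_\pm$ is $C^1$ up to $k=0$ and lies in the group of the sector on the $\pm$ side. We prescribe the boundary values
$$\tau_\pm(k)=C_\pm B_\pm(0)^{-1}B_\pm(k).$$
They satisfy $\tau_+=\tau_-v^0$, because $C_+B_+(0)^{-1}=C_-B_-(0)^{-1}$. Inside $D_n$, define $\tau$ by interpolating linearly in $\arg k$ for fixed $|k|$. Since $\cN_n$ is convex, $\tau\in\cN_n$. Since both boundary values are $C_n+O(k)$, the gradient of $\tau$ is bounded. Now put
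$$\Porig=\Delta\,e^\Theta\tau e^{-\Theta},\qquad |k|<11\epsilon.$$
As $\Delta$ is analytic in this disk, $\Porig$ has the jump $e^{\Theta}v^0e^{-\Theta}=v$. The entry $\tau_{12}$ is multiplied by $e^{-\theta}$ and vanishes for $\im k<0$. The entry $\tau_{21}$ is multiplied by $e^\theta$ and vanishes for $\im k>0$. Since $u<k_0$, the exponential has modulus $e^{-|\re\theta|}$ in both cases. The other off-diagonal entries behave in the same way, with $\theta^{[1]}$ or $\theta^{[2]}$ in place of $\theta$. Hence
\begin{align}\label{origest}
\dbar\Porig=O(\mu),\qquad \Porig-\Delta=O(\mu).
\end{align}

\subsubsection{Near the critical points}
Let $|k-k_0|\leq\epsilon$, so that $\Pout=\Delta(I+w)$ and the first cutoff in \eqref{wdef} equals $1$. Powers and logarithms are principal. Put
$$\kappa=(2\sqrt3\,t)^{1/2},\qquad z=\kappa(k_0-k),\qquad \rho=r_1(k_0)e^{i\sqrt3tk_0^2},\qquad \sigma=\diag(1,-1,0).$$
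Let $w_0$ be obtained from $w$ by replacing $r(u)$ and $\hat r(u)$ with $r(k_0)$ and $\hat r(k_0)$. Then $w_0(z)=\cB\overline{w_0(\bar z)}\cB$, and for $\im z<0$,
\begin{align}\label{w0def}
w_0(z)=\eta\Big(\frac{\im z}{\re z}\Big)\times\begin{cases}-\rho e^{-iz^2/2}E_{12}, & \re z>0,\\ \bar\rho e^{2\pi\nu}e^{iz^2/2}E_{21}, & \re z<0.\end{cases}
\end{align}
We use these formulas to define $w_0$ for all nonreal $z$. The next lemma is proved in Appendix \ref{modelapp}.

\begin{lemma}[Model function]\label{modellemma}
There is a bounded analytic function $\Omega:\C\setminus\R\to\C^{3\times3}$ with $\det\Omega=1$ such that $N_0=\Omega\,(I-w_0)z^{-i\nu\sigma}$ extends continuously to $\C\setminus\{0\}$ and
\begin{align}\label{N0asymp}
N_0(z)=I+\frac{\beta E_{21}+\bar\beta E_{12}}z+O(z^{-2}),\quad z\to\infty,\qquad \beta=\frac{\sqrt{2\pi}\,e^{-\frac{3\pi i}4}e^{-\frac{\pi\nu}2}}{\rho\,\Gamma(i\nu)}.
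\end{align}
Here $\beta=0$ if $\rho=0$. The bounds are uniform for $|\rho|\leq\sup|r_1|$.
\end{lemma}

An integration by parts shows that, for all $k\notin[k_0,\infty)$,
\begin{align}\label{deltah}
\delta(k)=(k_0-k)^{-i\nu}e^{ih(k)},\qquad h(k)=\frac1{2\pi}\int_{k_0}^\infty\ln(s-k)\,dg(s).
\end{align}
Thus $\Delta=Gz^{i\nu\sigma}$, where
$$G(k)=\diag\Big(\kappa^{-i\nu}e^{-ih(k)}\delta(\omega^2k),\ \frac{\kappa^{i\nu}e^{ih(k)}}{\delta(\omega k)},\ \frac{\delta(\omega k)}{\delta(\omega^2k)}\Big).$$
The integral $h(k_0)$ converges and is real. Let $G_0=G(k_0)$ and $H=G_0^{-1}G$. The matrices $G_0^{\pm1}$ and $H$ are bounded. We define
$$N=G_0N_0(z)G_0^{-1},\qquad \Ploc=N\Pout=G_0\Omega\,(I-w_0)H(I+w).$$
Since $N$ is continuous for $k\neq k_0$, $\Ploc$ has the jump $v$. It is bounded and has determinant $1$.

At each point, $w$ and $w_0$ are multiples of the same off-diagonal $E_{ij}$, so $w_0Hw=0$. As $\Omega$ and $H$ are analytic off $\R$, it follows that
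$$\dbar\Ploc=G_0\Omega\,\big(H\,\dbar(w-w_0)+[H-I,\dbar w_0]\big).$$
The gradient of the angular cutoff is $O(|k-k_0|^{-1})$, and $r,\hat r$ are $C^1$. Hence $\dbar(w-w_0)=O(e^{-|\re\theta|})$. The function $\dbar w_0$ is supported in the wedges $|u-k_0|\leq|\im k|\leq2|u-k_0|$. There $|\re\theta|\geq t|k-k_0|^2$, so
$$\dbar w_0=O\big(|k-k_0|^{-1}e^{-t|k-k_0|^2}\big).$$
In these wedges $s-k_0+|k-k_0|\leq C|s-k|$ for $s\geq k_0$, which gives $h'(k)=O(|\ln|k-k_0||)$. Integrating along the segment from $k_0$ to $k$, and noting that $\delta(\omega k)$ and $\delta(\omega^2k)$ are analytic for $|k-k_0|<2\epsilon$, we obtain
$$H-I=O\big(|k-k_0|\,\big|\ln|k-k_0|\big|\big)$$
in the wedges. Altogether,
\begin{align}\label{locest}
\dbar\Ploc=O(\mu).
\end{align}
Finally, for $\epsilon/2\leq|k-k_0|\leq\epsilon$, equation \eqref{N0asymp} gives
\begin{align}\label{Nasymp}
N=I+\frac S{k-k_0}+O(t^{-1}),\qquad S=-\kappa^{-1}G_0(\beta E_{21}+\bar\beta E_{12})G_0^{-1}=O(t^{-1/2}).
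\end{align}

\subsubsection{Gluing}
Let $\psi(k)=\eta(|k|/(5\epsilon))$ and $\chi(k)=\eta(2|k-k_0|/\epsilon)$. The functions $\psi,\chi,\chi^{[1]},\chi^{[2]}$ have disjoint supports. Define
$$P=\psi\Porig+\sum_{j=0}^2(\chi\Ploc)^{[j]}+\Big(1-\psi-\sum_{j=0}^2\chi^{[j]}\Big)\Pout.$$
Each term has the jump $v$ on $\Gamma\setminus\{0,k_0,k_1,k_2\}$, and hence so does $P$. Also, $P$ is bounded and equals $\Delta$ far from $\Gamma$.

We check that $P^{-1}$ is bounded and compute $W=(\dbar P)P^{-1}$. Outside the four annuli where the cutoffs vary, $\det P=1$, and $W=O(\mu)$ by \eqref{outest}, \eqref{origest}, and \eqref{locest}.

On the annulus $5\epsilon\leq|k|\leq10\epsilon$, both $\Delta^{-1}\Porig$ and $\Delta^{-1}\Pout$ take values in the convex set $\cN_n$ on $D_n$, so again $\det P=1$. Both matrices are $I+O(\mu)$. The additional term $(\dbar\psi)(\Porig-\Pout)$ in $\dbar P$ is therefore $O(\mu)$, and $W=O(\mu)$.

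On the annulus $\epsilon/2\leq|k-k_0|\leq\epsilon$, we have $P=(I+\chi(N-I))\Pout$. By \eqref{Nasymp}, $P^{-1}$ is bounded for large $t$. The additional term in $\dbar P$ is $(\dbar\chi)(N-I)\Pout$, so
$$W=(\dbar\chi)(N-I)\big(I+\chi(N-I)\big)^{-1}+O(\mu)=\frac{\dbar\chi}{k-k_0}\,S+O(\mu).$$
The same holds near $k_j$ with $\chi^{[j]}$ and $N^{[j]}$ in place of $\chi$ and $N$. Thus, in the whole plane,
$$W=\sum_{j=0}^2\frac{\dbar(\chi^{[j]})}{k-k_j}\,\omega^{-j}\cA^jS\cA^{-j}+O(\mu).$$

By Lemma \ref{mulemma}, $W\in L^4$, $\|W\|_1=O(t^{-1/2})$, and $\|W\|_*=O(t^{-1/2}\ln t)$. So Lemma \ref{comparelemma} applies for large $t$. The Cauchy--Pompeiu formula gives $-\frac1\pi\int\frac{\dbar(\chi^{[j]})}{k-k_j}dA=\chi^{[j]}(k_j)=1$, and only $j=2$ contributes to the $(1,3)$ entry. We conclude that
$$q(x,t)=\omega S_{21}+O(t^{-1}\ln t),\qquad \omega S_{21}=-\frac{\omega\beta}\kappa\,\frac{\kappa^{2i\nu}e^{2ih(k_0)}}{\delta(\omega k_0)\delta(\omega^2k_0)}.$$
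The points $\omega k_0$ and $\omega^2k_0$ are complex conjugates, and $|k_0-\omega k_0|^2=3k_0^2$. By \eqref{deltah}, the last fraction therefore equals
$$\exp\Big(i\nu\ln(6\sqrt3tk_0^2)+\frac i\pi\int_{k_0}^\infty\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,dg(s)\Big).$$
Inserting the values of $\beta$, $\rho$, and $\kappa$, and using $-\omega e^{-3\pi i/4}=e^{11\pi i/12}$, we obtain $(ii)$.\qed

\subsection{Proof of $(iii)$}\label{proofiii}
As in \cite{CL21}, we use that $\check q(x,t)=-q(-x,t)$ also solves \eqref{eq}. Quantities belonging to $\check q$ are marked with a check. The substitution $(x,k)\to(-x,-k)$ carries the $x$-equations for $q$ into those for $\check q$ and leaves $\Theta$ unchanged. It therefore interchanges $\Phi_j$ with $\Psi_j$, and $\Phi_j^A$ with $\Psi_j^A$. By \eqref{pairing},
$$\check s_{ij}(-k)=s^A_{ji}(k),\qquad \check s^A_{ij}(-k)=s_{ji}(k).$$
Since $D_4=-D_1$, the solution $\check q$ satisfies Assumption \ref{nosolitons}. For $k\leq0$ we have $\check r_1(-k)=\tilde r_2(k)$, and $|\tilde r_2|=|r_2|$ because $s^A_{21}=\overline{s^A_{12}}$. Apply $(ii)$ to $\check q$ at the point $(-x,t)$, whose critical point is $-k_0>0$. The substitution $s\to-s$ turns the integral in the phase into
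$$\int_{-k_0}^{+\infty}\ln\Big|\frac{s+k_0}{s+\omega k_0}\Big|\,d\ln(1-|r_2(-s)|^2)=\int_{k_0}^{-\infty}\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,d\ln(1-|r_2(s)|^2).$$
Since $q(x,t)=-\check q(-x,t)$, this proves $(iii)$.\qed

\appendix
\section{The model function}\label{modelapp}
We prove Lemma \ref{modellemma}. The function $\Omega$ is the model of Its \cite{I1981}, written with its jump on the real line. Let $\mathrm D_p$ be Weber's parabolic cylinder function, and put $F_p(\xi)=e^{\xi^2/4}\mathrm D_p(\xi)$. This function is entire in $(p,\xi)$ and real for real arguments. We use two classical formulas (see \cite[Chapter 16]{WW} or \cite[\S12.2 and \S12.9]{NIST}):
\begin{gather}
F_p(\xi)=\xi^p\big(1+O(\xi^{-2})\big),\qquad \xi\to\infty,\quad|\arg\xi|<\tfrac{3\pi}4,\label{Fasymp}\\
F_p(\xi)-e^{-\pi ip}F_p(-\xi)=\frac{\sqrt{2\pi}}{\Gamma(-p)}\,e^{-\frac{\pi i(p+1)}2}e^{\xi^2/2}F_{-p-1}(i\xi).\label{Fconnect}
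\end{gather}
The first holds uniformly in closed subsectors and for bounded $p$.

Let $\alpha=e^{\pi i/4}$, write $y^\sharp(z)=\cB\overline{y(\bar z)}$ for vector functions, and define the entire functions
$$a(z)=e^{\frac{\pi\nu}4}\begin{pmatrix}F_{i\nu}(\alpha z)\\ \alpha\beta F_{i\nu-1}(\alpha z)\\0\end{pmatrix},\qquad
b(z)=e^{-\frac{3\pi\nu}4}\begin{pmatrix}\alpha^3\bar\beta F_{-i\nu-1}(\alpha^3z)\\ F_{-i\nu}(\alpha^3z)\\0\end{pmatrix}.$$
Since $|\rho|^2=1-e^{-2\pi\nu}$ and $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$, we have $|\beta|^2=\nu$. Together with the definition of $\beta$, this gives
$$\bar\alpha\bar\beta\,\frac{\sqrt{2\pi}\,e^{-\pi\nu/2}}{\Gamma(1+i\nu)}=\rho,\qquad -i\,\frac{\sqrt{2\pi}\,e^{-\pi\nu/2}}{\Gamma(i\nu)}=\rho\alpha\beta.$$
Apply \eqref{Fconnect} with $\xi=\bar\alpha z$, first for $p=-i\nu-1$ and then for $p=-i\nu$. This yields the two nonzero components of the first of the identities
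\begin{align}\label{abidentities}
a^\sharp-b=\rho e^{-iz^2/2}a,\qquad e^{-2\pi\nu}a-b^\sharp=\bar\rho e^{iz^2/2}b.
\end{align}
The second follows by applying $\sharp$ to the first and eliminating $a^\sharp$.

Set $\Omega=(a,b,e_3)$ for $\im z<0$ and $\Omega=(b^\sharp,a^\sharp,e_3)$ for $\im z>0$. Then $N_0(z)=\cB\overline{N_0(\bar z)}\cB$, so it is enough to consider $-\pi\leq\arg z\leq0$. Write $\eta$ for $\eta(\im z/\re z)$. By \eqref{w0def} and \eqref{abidentities},
\begin{align}\label{convex}
\Omega(I-w_0)=\begin{cases}\big(a,\ (1-\eta)b+\eta a^\sharp,\ e_3\big), & \re z\geq0,\\
\big((1-\eta)a+\eta e^{2\pi\nu}b^\sharp,\ b,\ e_3\big), & \re z\leq0.\end{cases}
\end{align}
On the real axis $\eta=1$. The boundary value of $N_0$ from below is therefore $(z^{-i\nu}a,\,z^{i\nu}a^\sharp,\,e_3)$ for $z>0$, and $(e^{\pi\nu}|z|^{-i\nu}b^\sharp,\,e^{\pi\nu}|z|^{i\nu}b,\,e_3)$ for $z<0$. Both matrices are invariant under $N_0\mapsto\cB\overline{N_0}\cB$. Hence $N_0$ is continuous across $\R\setminus\{0\}$.

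By \eqref{Fasymp}, as $z\to\infty$,
\begin{align*}
z^{-i\nu}a&=e_1+\tfrac\beta ze_2+O(z^{-2}), & -\pi&<\arg z<\tfrac\pi2,\\
z^{-i\nu}e^{2\pi\nu}b^\sharp&=e_1+\tfrac\beta ze_2+O(z^{-2}), & -2\pi&<\arg z<-\tfrac\pi2,\\
z^{i\nu}b&=e_2+\tfrac{\bar\beta}ze_1+O(z^{-2}), & -\tfrac{3\pi}2&<\arg z<0,\\
z^{i\nu}a^\sharp&=e_2+\tfrac{\bar\beta}ze_1+O(z^{-2}), & -\tfrac\pi2&<\arg z<\pi.
\end{align*}
Now $\eta=1$ for $|\im z|\leq|\re z|$, and $\eta=0$ for $|\im z|\geq2|\re z|$. So each of the four functions enters \eqref{convex} only on a closed subsector of its range, and \eqref{N0asymp} follows. In particular, $\Omega$ is bounded for large $z$, and it is bounded elsewhere because $a$ and $b$ are entire. Finally, $\det\Omega=\det N_0$ is analytic off $\R$, continuous across $\R\setminus\{0\}$, and bounded, and it tends to $1$ at infinity. By Liouville's theorem, $\det\Omega=1$.\qed

\end{document}
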